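\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\ug}{\underline{\gamma}}
\newcommand{\og}{\overline{\gamma}}
\newcommand{\tz}{\widetilde z}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\Li}{{L^\infty(\Omega)}}
\DeclareMathOperator{\osc}{osc}
\begin{document}
\title{A short proof of singular structure formation\\ in a haptotaxis model with degenerate myopic diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the no-flux problem for
\[
 \left\{\begin{array}{l}
 u_t=\big(d(x)u\big)_{xx}-\big(d(x)uw_x\big)_x,\\[1mm]
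 w_t=-ug(w)
 \end{array}\right.
\]
in a bounded interval, where $d\ge0$ may have zeros but $\frac1d$ is integrable. Winkler proved that there is a global weak
solution, that $u$ tends weakly in $L^1$ to a multiple of $\frac1d$ while $w$ tends to zero, and that under two further
hypotheses $u$ is comparable to $\frac1d$ at almost every positive time.

We give a short proof of all three results. It rests on the observation that the time integral of $due^{-w}$ is Lipschitz
continuous in space, with the total mass as Lipschitz constant. This takes one integration by parts, and it replaces both
the energy inequality of the original proof and the regularization designed to preserve that inequality.

The conclusions also become stronger. Without the two further hypotheses, $du$ is continuous and positive at every positive
time, and it converges to a constant uniformly and at an exponential rate.
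\end{abstract}

\section{Introduction}

Cells that sense their surroundings only at their current position spread, on the macroscopic scale, by myopic rather than
Fickian diffusion. Engwer, Hunt and Surulescu (\cite{EHS}) derived a model for glioma invasion in which this mechanism is
coupled to haptotaxis. A one-dimensional version without proliferation is
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 u_t=\big(d(x)u\big)_{xx}-\big(d(x)uw_x\big)_x,\qquad & x\in\Omega,\ t>0,\\[1mm]
 w_t=-ug(w), & x\in\Omega,\ t>0,\\[1mm]
 \big(d(x)u\big)_x-d(x)uw_x=0, & x\in\pO,\ t>0,\\[1mm]
 u(x,0)=u_0(x),\quad w(x,0)=w_0(x),\quad & x\in\Omega,
 \end{array}\right.
\end{equation}
where $\Omega\subset\R$ is a bounded open interval and $u$ and $w$ are the densities of cells and tissue.

Winkler (\cite{W}) showed that if $\frac1d$ is integrable, then \eqref{0} has a global weak solution which develops
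singularities at the zeros of $d$. His proof uses a Lyapunov functional that extends one from \cite{CPZ} and combines the
integrals
\[
 \io u\ln(du),\qquad \io d\,\frac{w_x^2}{g(w)}\qquad\mbox{and}\qquad \io\frac{d_x^2}{d}\,w .
\]
To retain this structure under regularization, he constructs matched approximations of $d$ and $w_0$ and adds a nonlinear
diffusion term to the second equation. The resulting quasilinear systems need a global existence theory of their own. The
added diffusion also destroys the monotonicity of $w$ in time, so that the proof of instantaneous blow-up requires a further
chain of interpolation estimates.

Under the additional condition $\io\frac1{d^2}<\infty$, Winkler and Stinner (\cite{WSt}) later obtained more regularity and
strong convergence of $u$ in $L^p(\Omega)$ for $p<2$. Global existence under stronger degeneracies is treated in \cite{WSu}.
Weak solutions of higher-dimensional systems with logistic terms are constructed in \cite{H}, again by an energy inequality
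of the above kind, and in \cite{MHSS}. We know of no earlier alternative proof of the results in \cite{W}.

{\bf Main results.}\quad
As in \cite{W}, we write $\{d>0\}:=\{x\in\bom\,|\,d(x)>0\}$ and assume that
\begin{equation}\label{d}
 0\le d\in C^0(\bom)\cap C^1(\{d>0\})\qquad\mbox{and}\qquad\io\frac1d<\infty,
\end{equation}
so that $\{d=0\}$ is a closed null set, and that with positive constants $\ug$ and $\og$,
\begin{equation}\label{g}
 g\in C^2([0,\infty)),\qquad g(0)=0\qquad\mbox{and}\qquad\ug\le g'\le\og.
\end{equation}
Our conditions on the initial data are
\begin{equation}\label{init}
 0\le u_0\in C^0(\bom),\quad u_0\not\equiv0,\qquad 0\le w_0\in W^{1,1}(\Omega)\subset C^0(\bom),
 \qquad\io\frac{|d_x|}{d}\,w_0<\infty.
\end{equation}
In \cite{W} it is required that $\sqrt{w_0}\in W^{1,2}(\Omega)$ and $\io\frac{d_x^2}{d}w_0<\infty$. These requirements imply
the conditions on $w_0$ in \eqref{init}, because $2|d_x|\le d_x^2+1$ and $\frac{w_0}d\in L^1(\Omega)$. The following three
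statements therefore contain Theorems 1.1, 1.2 and 1.3 of \cite{W}, respectively. The solution concept is the same.

\begin{theo}\label{T1}
Assume \eqref{d}, \eqref{g} and \eqref{init}. Then \eqref{0} has a global weak solution $(u,w)$ in the sense of
Definition \ref{weak} such that
\[
 u\in C^0([0,\infty);L^1(\Omega)),\qquad
 w\in C^0(\bom\times[0,\infty))\cap L^\infty((0,\infty);W^{1,1}(\Omega)),
\]
and such that $\io u(\cdot,t)=\io u_0$ and $0\le w(\cdot,t)\le w_0$ for all $t>0$.
\end{theo}

The second theorem improves the weak convergence found in \cite{W} and adds a rate.

\begin{theo}\label{T2}
Let $\mu_\infty:=\io u_0\big/\io\frac1d$. For the solution from Theorem \ref{T1} there are $C>0$ and $\lambda>0$ such that
\[
 \|du(\cdot,t)-\mu_\infty\|_\Li+\|w(\cdot,t)\|_\Li\le Ce^{-\lambda t}\qquad\mbox{for all }t\ge1.
\]
In particular, $u(\cdot,t)\to\frac{\mu_\infty}d$ in $L^1(\Omega)$ as $t\to\infty$.
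\end{theo}

Instantaneous blow-up is proved in \cite{W} for a.e.~$t>0$, provided that $\io\frac1d\ln\frac1d<\infty$ and
$\frac{w_0}d\in\Li$. We need neither of these hypotheses, and there are no exceptional times.

\begin{theo}\label{T3}
For the solution from Theorem \ref{T1}, the function $du$ extends continuously from $\{d>0\}\times(0,\infty)$ to
$\bom\times(0,\infty)$, and for each $\tau>0$ there is $C(\tau)>1$ such that
\[
 \frac1{C(\tau)\,d(x)}\le u(x,t)\le\frac{C(\tau)}{d(x)}\qquad\mbox{for all $x\in\{d>0\}$ and }t\ge\tau.
\]
In particular, $\int_\tau^T\|\ln(du(\cdot,t))\|_\Li^3\,dt<\infty$ whenever $0<\tau<T$, and if $\frac1d\notin\Li$, then
$\|u(\cdot,t)\|_\Li=\infty$ for every $t>0$.
\end{theo}

As in \cite{W}, the last two theorems concern the solution that we construct, and no uniqueness is claimed.

{\bf Main ideas.}\quad
In terms of $z:=due^{-w}$ and $f(s):=e^sg(s)$, the equations in \eqref{0} become
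\begin{equation}\label{z}
 \Big(\frac{e^w}d\,z\Big)_t=(e^wz_x)_x,\qquad w_t=-\frac zd\,f(w).
\end{equation}
The second of these determines $w$ pointwise from $w_0$ and $\frac Zd$, where $Z(x,t):=\int_0^tz(x,s)\,ds$. To control $w_x$
it is thus enough to control $Z_x$. By the first equation, the cumulated mass $U(x,t):=\int_{\Omega\cap(-\infty,x)}u(\cdot,t)$
satisfies $U_t=e^wz_x$. Since $U$ takes values in $[0,\io u_0]$ and $e^{-w}\in(0,1]$ is monotone in time, an integration by
parts gives
\begin{equation}\label{key}
 |Z_x|=\bigg|\int_0^te^{-w}U_t\,ds\bigg|\le\io u_0.
\end{equation}
This is the main new ingredient (Lemma \ref{Lkey}). It yields a majorant of $|w_x|$ in $L^1(\Omega)$ that does not depend on
time (Lemma \ref{Lw}), and hence the integrability of the haptotactic flux.

The constant in \eqref{key} does not involve $d$ or $w_0$, so we can postpone all differentiation of these functions until
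after the passage to the limit. The data may then be smoothed without any control of derivatives. We also insert a small time
delay into the second equation, which reduces global solvability of the approximate problems to linear theory and keeps $w$
monotone (Section \ref{S2}).

By the same monotonicity, $\min z$ cannot decrease, and a logarithmic estimate shows that it becomes positive at once
(Section \ref{S4}). Hence $w\le Ce^{-\kappa t/d}$ away from $t=0$, and this absorbs every negative power of $d$. A single
differential inequality for $\io e^wz_x^2$ then provides compactness, the upper bound and the convergence rate
(Section \ref{S5}). The theorems follow in Sections \ref{S6} and \ref{S7}. From parabolic theory we use only the comparison
principle and the classical solvability of linear problems, as stated in the proof of Lemma \ref{Lex}.

Several of our tools are borrowed. Multiplying the density by $e^{-w}$ and solving the equation for $w$ as an ODE are standard
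in haptotaxis (see e.g.~\cite{FT}, \cite{H}, \cite{T}), as is the deduction of exponential decay of $w$ from a lower bound for
the density (\cite{LM}). The Riccati inequality for a logarithmic functional in Lemma \ref{Llow} goes back to Nash (\cite{N}),
and a version for \eqref{0} is used in \cite[Section 9]{W}; in the variable $z$ it requires no estimate for $w_x$. Cumulated
masses are familiar from chemotaxis (\cite{JL}), and integrating a flux in time is a classical device for one-dimensional
viscous gases (\cite{KS}). The bound \eqref{k3} is a variant of the duality estimate of \cite{PS}, and approximation by a delay
is Tonelli's method.

\section{Approximation of (\ref{0}) by problems with a time delay}\label{S2}

Replacing $d$ by $|\Omega|^{-2}d$ after an affine change of $x$, we may assume that $\Omega=(0,1)$. We suppose
\eqref{d}--\eqref{init} throughout and put
\[
 M:=\io u_0,\qquad K:=\|w_0\|_\Li,\qquad D:=\|d\|_\Li+1,\qquad A:=e^K\io\frac1d .
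\]
Constants never depend on the parameter $\eps$ introduced below. We write $\osc\psi:=\max\psi-\min\psi$ and will use the
elementary inequalities
\begin{equation}\label{el}
 (\osc\psi)^2\le\io\psi_x^2\qquad\mbox{and}\qquad
 \|\psi\|_\Li^2\le\Big(\io|\psi|\Big)^2+2\io|\psi\psi_x|\qquad\mbox{for }\psi\in W^{1,2}(\Omega).
\end{equation}

\subsection{The solution concept}

The following notion is that of \cite[Definition 2.1]{W}.

\begin{defi}\label{weak}
Let $u\in L^1_{loc}(\bom\times[0,\infty))$ and
$w\in L^\infty_{loc}(\bom\times[0,\infty))\cap L^1_{loc}([0,\infty);W^{1,1}(\Omega))$ be nonnegative, with
$duw_x\in L^1_{loc}(\bom\times[0,\infty))$. We call $(u,w)$ a {\em global weak solution} of \eqref{0} if
\begin{equation}\label{w1}
 -\int_0^\infty\!\!\io u\varphi_t-\io u_0\varphi(\cdot,0)
 =\int_0^\infty\!\!\io du\,\varphi_{xx}+\int_0^\infty\!\!\io duw_x\varphi_x
\end{equation}
for every $\varphi\in C_0^\infty(\bom\times[0,\infty))$ with $\varphi_x=0$ on $\pO\times(0,\infty)$, and if
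\begin{equation}\label{w2}
 \int_0^\infty\!\!\io w\varphi_t+\io w_0\varphi(\cdot,0)=\int_0^\infty\!\!\io ug(w)\varphi
\end{equation}
for every $\varphi\in C_0^\infty(\bom\times[0,\infty))$.
\end{defi}

\subsection{Global existence in the approximate problems}

Recall that $f(s)=e^sg(s)$, so that $f(0)=0$ and $f'\ge\ug$. Let $F=F(a,p)\in C^2([0,\infty)^2)$ be the flow defined by
$F_p=-f(F)$ and $F(a,0)=a$. Then $F_a=\exp(-\int_0^pf'(F(a,q))\,dq)$, and
\begin{equation}\label{F}
 0\le F\le ae^{-\ug p},\qquad 0<F_a\le1,\qquad 0\le-F_p\le e^K\og\,ae^{-\ug p}
 \qquad\mbox{for $a\in[0,K]$ and }p\ge0.
\end{equation}
For $\eps\in(0,1)$ we choose $d_\eps,w_{0\eps},z_{0\eps}\in C^\infty(\bom)$ with
\[
 d<d_\eps\le D,\qquad 0\le w_{0\eps}\le K,\qquad z_{0\eps}>0\quad\mbox{in }\bom,
 \qquad z_{0\eps x}=0\quad\mbox{on }\pO,
\]
which as $\eps\searrow0$ converge uniformly to $d$, $w_0$ and $z_0:=du_0e^{-w_0}$, respectively. By dominated convergence,
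$\io e^{w_{0\eps}}z_{0\eps}/d_\eps\to M$. After multiplying $z_{0\eps}$ by a factor that tends to $1$, we may thus assume that
this integral equals $M$. The approximate problems are
\begin{equation}\label{0eps}
 \left\{\begin{array}{ll}
 (m_\eps z_\eps)_t=(e^{w_\eps}z_{\eps x})_x, & x\in\Omega,\ t>0,\\[1mm]
 w_{\eps t}=-d_\eps^{-1}\,\tz_\eps f(w_\eps), & x\in\Omega,\ t>0,\\[1mm]
 z_{\eps x}=0, & x\in\pO,\ t>0,\\[1mm]
 z_\eps(\cdot,0)=z_{0\eps},\quad w_\eps(\cdot,0)=w_{0\eps},\qquad & x\in\Omega,
 \end{array}\right.
\end{equation}
where
\[
 m_\eps:=\frac{e^{w_\eps}}{d_\eps}\qquad\mbox{and}\qquad\tz_\eps(x,t):=z_\eps\big(x,(t-\eps)_+\big).
\]
We set $u_\eps:=m_\eps z_\eps$. If $\tz_\eps\ge0$, the equation and the initial condition for $w_\eps$ are equivalent to
\begin{equation}\label{rep}
 w_\eps=F\Big(w_{0\eps},\frac{\tZ_\eps}{d_\eps}\Big),\qquad\mbox{where}\quad\tZ_\eps(x,t):=\int_0^t\tz_\eps(x,s)\,ds.
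\end{equation}
Because of the delay, \eqref{0eps} can be solved in steps of length $\eps$.

\begin{lem}\label{Lex}
For each $\eps\in(0,1)$, \eqref{0eps} has a solution with $z_\eps\in C^{2,1}(\bom\times[0,\infty))$ and
$w_\eps\in C^1(\bom\times[0,\infty))$. The function $t\mapsto\min z_\eps(\cdot,t)$ is positive and nondecreasing, and for
all $t\ge0$,
\begin{equation}\label{basic}
 0\le w_\eps\le K,\quad w_{\eps t}\le0,\quad m_\eps\ge\frac1D,\quad\io m_\eps\le A,\quad\io u_\eps=M,\quad\io z_\eps\le DM.
\end{equation}
\end{lem}

\begin{proof}
Fix $\alpha\in(0,1)$ and let $Q_T:=\bom\times[0,T]$. We use the following linear result
(\cite[Chapter IV, Theorem 5.3]{LSU}): If $a,b,c\in C^{\alpha,\alpha/2}(Q_T)$ with $a>0$ in $Q_T$, and if
$\psi\in C^{2+\alpha}(\bom)$ satisfies $\psi_x=0$ on $\pO$, then $z_t=az_{xx}+bz_x+cz$ has a unique solution
$z\in C^{2+\alpha,1+\alpha/2}(Q_T)$ with $z_x=0$ on $\pO$ and $z(\cdot,0)=\psi$.

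Suppose that $z_\eps>0$ has been constructed in this class on $Q_T$, where for $T=0$ this means that
$z_\eps(\cdot,0)=z_{0\eps}$. Then $\tz_\eps$ is known and positive on $Q_{T+\eps}$, and
$\tz_\eps,\tz_{\eps x}\in C^{\alpha,\alpha/2}(Q_{T+\eps})$. Hence \eqref{rep} defines $w_\eps$ on $Q_{T+\eps}$, with
$w_{\eps x},w_{\eps t}\in C^{\alpha,\alpha/2}(Q_{T+\eps})$, $0\le w_\eps\le K$ and $w_{\eps t}\le0$. The first equation in
\eqref{0eps} is now the linear equation
\[
 z_{\eps t}=d_\eps z_{\eps xx}+d_\eps w_{\eps x}z_{\eps x}-w_{\eps t}z_\eps.
\]
We solve it on $Q_{T+\eps}$ with initial value $z_{0\eps}$; by uniqueness, the solution extends the given one. As
$w_{\eps t}\le0$, positive constants are subsolutions, so $\min z_\eps(\cdot,t)$ is positive and nondecreasing by the
comparison principle. Induction gives a global solution. Integrating the first equation in \eqref{0eps} shows that
$\io u_\eps=M$, and the remaining inequalities follow from $d\le d_\eps\le D$.
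\end{proof}

In the proofs in Sections \ref{S3}--\ref{S5} we omit the index $\eps$ from all functions except $d_\eps$.

\section{A Lipschitz estimate for the time integral of $z_\eps$}\label{S3}

Our basic estimate uses only the conservation of mass and the monotonicity of $w_\eps$.

\begin{lem}\label{Lkey}
There is $C>0$ such that for all $\eps\in(0,1)$, $x\in\bom$ and $0\le s<t$,
\begin{gather}
 \bigg|\int_s^tz_{\eps x}(x,\sigma)\,d\sigma\bigg|\le M,\label{k1}\\
 \int_s^tz_\eps(x,\sigma)\,d\sigma\le C\big(t-s+\sqrt{t-s}\,\big),\label{k2}\\
 \int_s^{s+1}\!\!\io z_\eps^2\le C.\label{k3}
\end{gather}
\end{lem}

\begin{proof}
The function $U(x,t):=\int_0^xu(y,t)\,dy$ satisfies $0\le U\le M$ and $z_x=e^{-w}U_t$. For fixed $x$, the function
$b:=e^{-w(x,\cdot)}$ is nondecreasing with values in $(0,1]$. If $\phi\in C^1([s,t])$ takes values in $[0,L]$, then
\[
 \int_s^tb\phi'=b(t)\phi(t)-\bigg\{b(s)\phi(s)+\int_s^tb'\phi\bigg\}
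\]
is the difference of two numbers in $[0,L]$. The choices $\phi=U(x,\cdot)$ and $\phi=\frac12U^2(x,\cdot)$ give \eqref{k1} and
\begin{equation}\label{k4}
 \bigg|\int_s^t(Uz_x)(x,\sigma)\,d\sigma\bigg|\le\frac{M^2}2.
\end{equation}
The positive function $\psi:=\int_s^tz(\cdot,\sigma)\,d\sigma$ thus satisfies $|\psi_x|\le M$ and $\io\psi\le DM(t-s)$, so
\eqref{k2} follows from the second inequality in \eqref{el}. Finally,
\[
 \frac1D\io z^2\le\io U_xz=Mz(1,\cdot)-\io Uz_x.
\]
Integrating over $(s,s+1)$ and using \eqref{k2} and \eqref{k4}, we obtain \eqref{k3}.
\end{proof}

\section{Instantaneous positivity of $z_\eps$}\label{S4}

For nonincreasing functions of $z_\eps$, the time dependence of $m_\eps$ contributes a term of favorable sign. We include a
shift $\zeta$, which will be needed to identify the initial value in Lemma \ref{Linit}.

\begin{lem}\label{Lphi}
Let $\eps\in(0,1)$ and $\zeta\in C^1(\bom)$, and let $\Phi$ be a nonnegative and nonincreasing $C^2$ function on an interval
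that contains the range of $z_\eps-\zeta$. Then
\[
 \frac{d}{dt}\io m_\eps\Phi(z_\eps-\zeta)\le-\io e^{w_\eps}\Phi''(z_\eps-\zeta)\,z_{\eps x}(z_{\eps x}-\zeta_x)
 \qquad\mbox{for all }t>0.
\]
\end{lem}

\begin{proof}
Since $mz_t=(e^wz_x)_x-m_tz$, an integration by parts shows that the left-hand side minus the right-hand side equals
$\io m_t\{\Phi(z-\zeta)-z\Phi'(z-\zeta)\}$. Here $m_t\le0$, and the expression in braces is nonnegative.
\end{proof}

A logarithmic choice of $\Phi$ gives a pointwise lower bound for $z_\eps$, and with it rapid decay of $w_\eps$.

\begin{lem}\label{Llow}
For each $\tau>0$ there are $c(\tau)>0$ and $\kappa(\tau)>0$ such that for all $\eps\in(0,1)$,
\begin{equation}\label{low}
 z_\eps\ge c(\tau)\qquad\mbox{in }\bom\times[\tau,\infty),
\end{equation}
and such that if also $\eps<\frac\tau4$, then
\begin{equation}\label{dec}
 w_\eps(x,t)\le Ke^{-\kappa(\tau)t/d_\eps(x)}\qquad\mbox{for all $x\in\bom$ and }t\ge\tau.
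\end{equation}
\end{lem}

\begin{proof}
The function $\Phi(s):=\ln(1+\frac1s)$, $s>0$, is positive and decreasing, with $\Phi''=(1+2s)(\Phi')^2\ge(\Phi')^2$. Let
\[
 y(t):=\io m\Phi(z)\qquad\mbox{and}\qquad\ell(t):=\max\Phi(z(\cdot,t)).
\]
By Lemma \ref{Lex}, $\ell$ is nonincreasing and $0\le y\le A\ell$. Moreover $M=\io mz\le A\max z$, so that
$\min\Phi(z(\cdot,t))\le c_1:=\Phi(\frac MA)$. Lemma \ref{Lphi} with $\zeta=0$ and \eqref{el} therefore give
\begin{equation}\label{ric}
 y'\le-\io\big(\Phi(z)_x\big)^2\le-(\ell-c_1)_+^2\le-\frac1{A^2}(y-Ac_1)_+^2.
\end{equation}
The function $Ac_1+\frac{A^2}t$ solves the corresponding differential equation and tends to $+\infty$ as $t\searrow0$, so it
is an upper bound for $y$. Integrating $y'\le-(\ell-c_1)_+^2$ over $(\frac\tau2,\tau)$, we find that
\[
 \frac\tau2\big(\ell(\tau)-c_1\big)_+^2\le y\Big(\frac\tau2\Big)\le Ac_1+\frac{2A^2}\tau.
\]
This bounds $\ell$ on $[\tau,\infty)$ and proves \eqref{low}, because $\Phi(s)\to\infty$ as $s\searrow0$.

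If $\eps<\frac\tau4$, then $\tz\ge c(\frac\tau4)$ from time $\frac\tau2$ on. Hence $\tZ(\cdot,t)\ge c(\frac\tau4)\frac t2$ for
$t\ge\tau$, and \eqref{dec} follows from \eqref{rep} and \eqref{F}.
\end{proof}

\section{Exponential decay of $z_{\eps x}$}\label{S5}

Thanks to \eqref{dec}, the degeneracy of $d$ is harmless at positive times. This leads to our last a priori estimate.

\begin{lem}\label{LH1}
For each $\tau>0$ there are $C(\tau)>0$ and $\nu(\tau)>0$ such that whenever $\eps<\min\{1,\frac\tau4\}$,
\begin{equation}\label{H1}
 \|z_\eps(\cdot,t)\|_\Li\le C(\tau)\quad\mbox{and}\quad\io z_{\eps x}^2(\cdot,t)\le C(\tau)e^{-\nu(\tau)t}
 \qquad\mbox{for all }t\ge2\tau,
\end{equation}
and
\begin{equation}\label{zt}
 \int_{2\tau}^\infty\!\io z_{\eps t}^2\le C(\tau).
\end{equation}
\end{lem}

\begin{proof}
Let
\[
 E(t):=\io e^wz_x^2\qquad\mbox{and}\qquad H(t):=\io\frac{u_t^2}m.
\]
By \eqref{el} and \eqref{basic},
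\begin{equation}\label{osc}
 \osc z\le\sqrt E\qquad\mbox{and}\qquad\|z\|_\Li\le DM+\sqrt E.
\end{equation}
Since $u_t=(e^wz_x)_x$, we have $E=-\io u_t\,(z-\min z)$, where $0\le z-\min z\le\min\{z,\sqrt E\}$. The Cauchy--Schwarz
inequality gives $E^2\le H\io m(z-\min z)^2\le H\min\{AE,M\sqrt E\}$, that is,
\begin{equation}\label{HE}
 H\ge\max\Big\{\frac EA,\frac{E^{3/2}}M\Big\}.
\end{equation}

Next, for $h\ne0$, an integration by parts shows that
\[
 E(t+h)-E(t)=\io\big(e^{w(t+h)}-e^{w(t)}\big)z_x^2(t+h)
 -\io\Big(e^{w(t)}\big(z_x(t+h)+z_x(t)\big)\Big)_x\big(z(t+h)-z(t)\big).
\]
Thus $E$ is continuously differentiable, with $E'=\io e^ww_tz_x^2-2\io u_tz_t\le-2\io u_tz_t$. Squaring the identity
$u_t-mz_t=mw_tz$ and dividing by $m$, we infer that
\begin{equation}\label{E1}
 E'+H+\io mz_t^2\le\io mw_t^2z^2.
\end{equation}
For $t\ge\tau$, the inequality $f(w)\le e^K\og w$ and \eqref{dec} imply, with $\kappa=\kappa(\tau)$, that
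\[
 mw_t^2=\frac{e^wf^2(w)}{d_\eps^3}\,\tz^{\,2}
 \le e^{3K}\og^2K^2\Big(\sup_{r>0}r^3e^{-\kappa\tau r}\Big)e^{-\kappa t/D}\,\tz^{\,2}.
\]
In view of \eqref{osc} and \eqref{E1}, there is hence $c_1=c_1(\tau)>0$ such that
\begin{equation}\label{E2}
 E'+H+\io mz_t^2\le\beta\,(1+E)\quad\mbox{for }t\ge\tau,\qquad\mbox{where}\quad
 \beta(t):=c_1e^{-\kappa t/D}\io z^2(\cdot,t-\eps).
\end{equation}
Let $\nu:=\min\{\frac1A,\frac\kappa{2D}\}$. By \eqref{k3}, $\int_\tau^\infty e^{\nu t}\beta(t)\,dt\le c_2$ with some
$c_2=c_2(\tau)$.

Now put $B(t):=\int_\tau^t\beta\in[0,c_2]$ and $Y:=e^{-B}E$. Then \eqref{HE} and \eqref{E2} yield
\[
 Y'+\max\Big\{\nu Y,\frac{Y^{3/2}}M\Big\}\le\beta\qquad\mbox{for }t\ge\tau.
\]
The function $4M^2(t-\tau)^{-2}+B(t)$ is a supersolution of $y'+y^{3/2}/M=\beta$ and tends to $+\infty$ as $t\searrow\tau$, so
$Y(2\tau)\le4M^2\tau^{-2}+c_2$. Integrating $(e^{\nu t}Y)'\le e^{\nu t}\beta$ from $2\tau$ on, we conclude that
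\[
 E(t)\le e^{c_2}Y(t)\le e^{c_2}\Big\{e^{2\nu\tau}\big(4M^2\tau^{-2}+c_2\big)+c_2\Big\}e^{-\nu t}\qquad\mbox{for }t\ge2\tau.
\]
Together with \eqref{osc} this proves \eqref{H1}. As $m\ge\frac1D$, integration of \eqref{E2} then gives \eqref{zt}.
\end{proof}

\section{Global existence in the degenerate problem. Proof of Theorem \ref{T1}}\label{S6}

\subsection{Passage to the limit}

The above estimates allow us to apply the Arzel\`a--Ascoli theorem.

\begin{lem}\label{Llim}
There are a sequence $\eps_j\searrow0$ and a positive function $z\in C^0(\bom\times(0,\infty))$ such that, with all limits
taken along $\eps=\eps_j$, the following holds.

{\rm(i)} We have $z_\eps\to z$ locally uniformly in $\bom\times(0,\infty)$, and $z_\eps(\cdot,t)\rightharpoonup z(\cdot,t)$ in
$W^{1,2}(\Omega)$ for each $t>0$.

{\rm(ii)} The function $Z(x,t):=\int_0^tz(x,s)\,ds$ is finite and continuous on $\bom\times[0,\infty)$, and it is Lipschitz
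continuous in $x$ with constant $M$.

{\rm(iii)} Define
\begin{equation}\label{uw}
 w:=F\Big(w_0,\frac Zd\Big)\quad\mbox{on }\{d>0\}\times[0,\infty),\qquad
 u:=\frac{e^wz}d\quad\mbox{on }\{d>0\}\times(0,\infty),
\end{equation}
and $u:=w:=0$ where $d=0$. Then for each $t>0$ we have $w_\eps(\cdot,t)\to w(\cdot,t)$ pointwise in $\{d>0\}$ and
$u_\eps(\cdot,t)\to u(\cdot,t)$ in $L^1(\Omega)$. In particular, $\io u(\cdot,t)=M$.
\end{lem}

\begin{proof}
Let $\tau>0$ and $\eps<\min\{1,\frac\tau4\}$. By Lemma \ref{LH1}, for $s,t\ge2\tau$ the function $z_\eps(\cdot,t)$ is
bounded in $W^{1,2}(\Omega)$, and $\|z_\eps(\cdot,t)-z_\eps(\cdot,s)\|_{L^2(\Omega)}^2\le C(\tau)|t-s|$. The first bound gives
equicontinuity in $x$. Both bounds together with \eqref{el}, applied to $z_\eps(\cdot,t)-z_\eps(\cdot,s)$, give equicontinuity
in $t$. The Arzel\`a--Ascoli theorem and a diagonal argument yield (i), and $z>0$ by \eqref{low}.

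Let $Z_\eps(x,t):=\int_0^tz_\eps(x,s)\,ds$. By \eqref{k2} and Fatou's lemma, both $Z_\eps$ and $Z$ are bounded by
$C(t+\sqrt t)$. With (i), this shows that $Z_\eps\to Z$ locally uniformly in $\bom\times[0,\infty)$, so (ii) follows from
\eqref{k1}.

Consequently $\tZ_\eps(\cdot,t)=\min\{t,\eps\}z_{0\eps}+Z_\eps(\cdot,(t-\eps)_+)\to Z(\cdot,t)$, and \eqref{rep} gives the
convergence of $w_\eps$. The convergence of $u_\eps$ follows by dominated convergence, because
\begin{equation}\label{dom}
 0\le u_\eps(\cdot,t)\le\frac{e^KC(\tau)}d\qquad\mbox{for $t\ge2\tau$ and }\eps<\min\Big\{1,\frac\tau4\Big\}
\end{equation}
according to \eqref{H1}.
\end{proof}

\subsection{Regularity of $w$ and the initial value of $u$}

The next lemma is the only place where derivatives of $d$ and $w_0$ are used.

\begin{lem}\label{Lw}
We have $w\in C^0(\bom\times[0,\infty))$ and $0\le w\le w(\cdot,0)=w_0$. Moreover, there is $h\in L^1(\Omega)$ such that for
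all $t\ge0$,
\begin{equation}\label{wx}
 w(\cdot,t)\in W^{1,1}(\Omega)\qquad\mbox{and}\qquad|w_x(\cdot,t)|\le h\quad\mbox{a.e.~in }\Omega.
\end{equation}
\end{lem}

\begin{proof}
We first show that $w_0=0$ on $\{d=0\}$. Otherwise $w_0$ would have a positive lower bound near some zero of $d$. Since
$\{d=0\}$ is a closed null set, this neighborhood would contain an open interval on which $d>0$ and at one of whose endpoints
$d=0$. On that interval $\ln d$ is unbounded, whereas $(\ln d)_x$ would be integrable by \eqref{init}. This is impossible.

Thus $w(\cdot,0)=w_0$, and $0\le w\le w_0$ by \eqref{F}. The latter inequality shows that $w$ is continuous at points where
$d=0$, and at all other points continuity is clear from \eqref{uw}.

Fix $t\ge0$. In $\{d>0\}$, the function $p:=Z(\cdot,t)/d$ is locally Lipschitz continuous. Hence $w(\cdot,t)$ is locally
absolutely continuous there, with
\[
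 w_x=F_a(w_0,p)\,w_{0x}+F_p(w_0,p)\,\frac{Z_x-p\,d_x}d.
\]
Using \eqref{F}, $|Z_x|\le M$ and $pe^{-\ug p}\le1/\ug$, we obtain
\[
 |w_x|\le h:=|w_{0x}|+e^K\og\Big(M+\frac{|d_x|}{\ug}\Big)\frac{w_0}d,
\]
and $h\in L^1(\Omega)$ by \eqref{d} and \eqref{init}. It remains to check that $|w(y,t)-w(x,t)|\le\int_x^yh$ for all $x<y$ in
$\bom$. This is clear if $d>0$ on $[x,y]$. Otherwise let $x'$ and $y'$ be the first and the last zero of $d$ in $[x,y]$. As
$w(\cdot,t)$ is continuous and vanishes at these points, $0\le w(x,t)\le\int_x^{x'}h$ and $0\le w(y,t)\le\int_{y'}^yh$, which
gives the claim.
\end{proof}

Since mass is conserved, a one-sided estimate suffices to identify the initial value of $u$.

\begin{lem}\label{Linit}
We have $u(\cdot,t)\to u_0$ in $L^1(\Omega)$ as $t\searrow0$.
\end{lem}

\begin{proof}
Given $\delta>0$, choose $\zeta\in C^1(\bom)$ with $z_0-\delta<\zeta<z_0$ in $\bom$. Then $\zeta<z_{0\eps}$ for all small
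$\eps$. We apply Lemma \ref{Lphi} to $\Phi(s):=(-s)_+^3$. As $0\le\Phi''(z_\eps-\zeta)\le6\|\zeta\|_\Li$ and
$-z_{\eps x}(z_{\eps x}-\zeta_x)\le\frac14\zeta_x^2$, there is $c_1=c_1(\zeta)>0$ such that for these $\eps$ and all $t>0$,
\[
 \io m_\eps(\zeta-z_\eps)_+^3\le c_1t,\qquad\mbox{whence}\qquad\io(m_\eps\zeta-u_\eps)_+\le A^{2/3}(c_1t)^{1/3}
\]
by H\"older's inequality. Fatou's lemma shows that $\io(e^w\zeta/d-u)_+$ obeys the latter bound as well. As $t\searrow0$,
Lemma \ref{Lw} implies that $e^{w(\cdot,t)}\zeta/d$ converges in $L^1(\Omega)$ to $e^{w_0}\zeta/d$, whose distance from
$u_0=e^{w_0}z_0/d$ in $L^1(\Omega)$ is at most $A\delta$. Since $u(\cdot,t)$ and $u_0$ have the same integral,
\[
 \limsup_{t\searrow0}\io|u(\cdot,t)-u_0|=2\limsup_{t\searrow0}\io\big(u_0-u(\cdot,t)\big)_+\le2A\delta.\qedhere
\]
\end{proof}

\subsection{Verification of the weak formulation}

It remains to return from \eqref{z} to the original variables.

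\begin{proof}[Proof of Theorem \ref{T1}]
Set $u(\cdot,0):=u_0$. Since $e^wz$ is continuous on $\bom\times(0,\infty)$ and $\frac1d\in L^1(\Omega)$, Lemma \ref{Linit}
shows that $u\in C^0([0,\infty);L^1(\Omega))$. Mass conservation and the stated properties of $w$ are contained in Lemmas
\ref{Llim} and \ref{Lw}. Because the majorant in \eqref{wx} does not depend on time,
\begin{equation}\label{flux}
 \int_0^T\!\!\io du\,|w_x|\le e^K\io Z(\cdot,T)\,h<\infty\qquad\mbox{for all }T>0.
\end{equation}
Let $\varphi$ be as in \eqref{w1}, and let $s>0$. We multiply the first equation in \eqref{0eps} by $\varphi$, integrate by
parts over $\Omega\times(s,\infty)$ and let $\eps=\eps_j\searrow0$. For each fixed time the spatial integrals converge by
Lemma \ref{Llim}, because $e^{w_\eps}\to e^w$ in $L^2(\Omega)$. They are bounded on $[s,\infty)$ by \eqref{H1} and
\eqref{dom}, uniformly for small $\eps$. Hence
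\[
 -\int_s^\infty\!\!\io u\varphi_t-\io u(\cdot,s)\varphi(\cdot,s)=-\int_s^\infty\!\!\io e^wz_x\varphi_x.
\]
For each $t>0$, the function $e^wz$ belongs to $W^{1,1}(\Omega)$ and equals $du$ a.e., so that $e^wz_x=(du)_x-duw_x$. As
$\varphi_x=0$ on $\pO$, the right-hand side therefore equals $\int_s^\infty\io(du\,\varphi_{xx}+duw_x\varphi_x)$. Letting
$s\searrow0$ and using \eqref{flux} and Lemma \ref{Linit}, we arrive at \eqref{w1}.

Finally, \eqref{uw} shows that for each $x\in\{d>0\}$ the function $w(x,\cdot)$ is continuous on $[0,\infty)$ and satisfies
$w_t=-\frac zdf(w)=-ug(w)$ on $(0,\infty)$. Since $ug(w)\in L^1_{loc}(\bom\times[0,\infty))$, an integration by parts in time
gives \eqref{w2}.
\end{proof}

\section{Stabilization and instantaneous blow-up. Proofs of Theorems \ref{T2} and \ref{T3}}\label{S7}

Both remaining theorems can now be read off from Lemmas \ref{Llow} and \ref{LH1}. Their bounds \eqref{low}, \eqref{dec} and
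\eqref{H1} carry over to $z$ and $w$ by Lemma \ref{Llim}.

\begin{proof}[Proof of Theorem \ref{T2}]
Taking $\tau=\frac12$ in \eqref{dec} and \eqref{H1} and using \eqref{el}, we find $c_1>0$ and $\lambda>0$ such that
\[
 \|z(\cdot,t)\|_\Li\le c_1\qquad\mbox{and}\qquad\osc z(\cdot,t)+\|w(\cdot,t)\|_\Li\le c_1e^{-\lambda t}
 \qquad\mbox{for all }t\ge1.
\]
Mass conservation means that $\io\frac1d(e^wz-\mu_\infty)=0$, so at each positive time the continuous function $e^wz$ attains
the value $\mu_\infty$. Therefore
\[
 \|du-\mu_\infty\|_\Li\le\osc(e^wz)\le e^K\big(\osc z+\|z\|_\Li\|w\|_\Li\big)\le e^K(1+c_1)c_1e^{-\lambda t}
\]
for all $t\ge1$. Convergence in $L^1(\Omega)$ follows because $\frac1d\in L^1(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The continuous extension of $du$ is $e^wz$. On $\bom\times[\tau,\infty)$ it has a positive lower bound by \eqref{low}, and an
upper bound by \eqref{H1} with $\frac\tau2$ in place of $\tau$, since $1\le e^w\le e^K$. This proves the two-sided estimate,
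from which the last two assertions are immediate.
\end{proof}

\end{document}
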